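\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{\operatorname{Sp}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title[Signs of Bernoulli moments]{Signs of Bernoulli moments:\\
a short proof of the theorem of Br\'elivet and Hertling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\'elivet and Hertling conjectured that the Bernoulli moments of the
spectrum of a singularity alternate in sign, and established this in
several cases. We give a short proof of their theorem. It includes the
variance inequality for all plane curves, which they quote from a separate
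paper. The spectrum of a curve is written as a quasihomogeneous term plus a
sum of explicit corrections, each of which contributes with the right sign.
For irreducible curves this gives the strong form of the conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Conjectures and results}\label{c1}

Let $f:(\C^{n+1},0)\to(\C,0)$ have an isolated critical point with Milnor
number $\mu\geq1$. Its spectral numbers
$-1<\alpha_1\leq\dots\leq\alpha_\mu<n$ are symmetric about $\frac{n-1}2$
\cite{St}\cite{AGV}. Put
\begin{equation}\label{1.1}
V_f(t)=\sum_{j=1}^\mu e^{t(\alpha_j-\frac{n-1}2)},\qquad
S(t)=\frac{t/2}{\sinh(t/2)}.
\end{equation}
The \emph{Bernoulli moments} $\Gamma_{2k}(f,\nu)$ are given by
\begin{equation}\label{1.2}
V_f\cdot S^\nu=\sum_{k\geq0}\Gamma_{2k}(f,\nu)\frac{t^{2k}}{(2k)!}.
\end{equation}
Br\'elivet and Hertling \cite{BH} proposed a weak and a strong conjecture:
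\begin{align*}
&\text{(W)}&(-1)^k\,\Gamma_{2k}(f,n+1)&>0&&\text{for all }k\geq0,\\
&\text{(S)}&(-1)^k\,\Gamma_{2k}(f,\alpha_\mu-\alpha_1)&\geq0
&&\text{for all }k\geq0.
\end{align*}
For $k=1$, (S) is Hertling's variance inequality \cite{He}
\begin{equation}\label{1.3}
\sum_{j=1}^\mu\Bigl(\alpha_j-\frac{n-1}2\Bigr)^2
\leq\mu\cdot\frac{\alpha_\mu-\alpha_1}{12},
\end{equation}
which is now known to fail in four variables \cite{BKL1}. We prove the main
result of \cite{BH}, their theorem 1.3. In part c) they state only (W).

\begin{theorem}\label{t1.1}
a) Quasihomogeneous singularities satisfy (S).

b) The hyperbolic singularities $T_{pqr}$ satisfy (S).

c) Irreducible plane curve singularities satisfy (W), and even (S).

d) All plane curve singularities satisfy \eqref{1.3}.

e) If $f(x)$ and $g(y)$ both satisfy (S), or both satisfy (W), then so does
$f(x)+g(y)$.

f) For every $f$ and every $\nu>0$, one has $(-1)^k\Gamma_{2k}(f,\nu)>0$
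for all sufficiently large $k$.
\end{theorem}

Parts a), b) and e) are short in \cite{BH}, and we follow the arguments
given there. The work lies in c), d) and f). For f), \cite{BH} derives
N\"orlund's asymptotic formula \cite{No} by estimating a contour integral.
In chapter \ref{c2} we use a limit of Taylor coefficients instead.

Part d) is quoted in \cite{BH} from Br\'elivet \cite{Br2}, and c) is deduced
from a decomposition in the same paper. Earlier, \eqref{1.3} had been proved
for irreducible curves \cite{SM2} and for Newton nondegenerate curves
\cite{Br1}. Br\'elivet's is the only proof of d) that we know. It splits the
Eisenbud--Neumann diagram into nondegenerate pieces, applies the variance
formula of \cite{Br1} to them, finds $\alpha_\mu$ by an algorithm on the
diagram, and rearranges the outcome as a combination of edge determinants.

We replace these stages by one telescoping sum, proposition \ref{t4.1}. The
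value of $\alpha_\mu$ can be read off from it. Both c) and d) then follow
term by term from the quasihomogeneous calculation in one variable, together
with the bound $x^2-x+\frac16\geq-\frac1{12}$. This is done in chapter
\ref{c4}, and the proposition is proved in chapter \ref{c5}.

Several ideas come from earlier work. Reading the resolution formula for the
spectrum as a lattice point count, and starting at the edge of the Newton
polygon which meets the diagonal, are taken from \cite{Br2}. For irreducible
curves, proposition \ref{t4.1} is a form of \cite[(6.3)]{BH}. Its correction
terms have the shape of those in the Yomdin--Steenbrink formula \cite{SM1},
with rational instead of integral exponents. The second moment of such terms
is expressed through the Bernoulli polynomial $B_2$ in \cite[\S2]{BKL2} and
\cite{JKSY}.

No result of \cite{BH}, \cite{Br1} or \cite{Br2} is assumed. We use the
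Thom--Sebastiani formula, A'Campo's theorem on the trace of the monodromy,
the spectra of quasihomogeneous and hyperbolic singularities, and the
classical formula for the spectrum of a curve on a resolution. Each is
stated where it is needed.

\section{Generating functions}\label{c2}

Throughout, $t=2\pi\sqrt{-1}\,z$. We write $F\succeq0$ if $F$ is a power
series in $z^2$ with nonnegative coefficients. This property is preserved by
sums, products and exponentials. Conjecture (S) says that
$V_fS^{\alpha_\mu-\alpha_1}\succeq0$, and (W) says that all coefficients of
$V_fS^{n+1}$ as a series in $z^2$ are positive. Euler's formulas give
\begin{align}
S&=\prod_{l\geq1}\Bigl(1-\frac{z^2}{l^2}\Bigr)^{-1}
=\exp\sum_{k\geq1}\frac{\zeta(2k)}kz^{2k},\label{2.1}\\
C_L&:=\frac t2\coth\frac t{2L}=L-2\sum_{k\geq1}\zeta(2k)L^{1-2k}z^{2k}
\qquad(L>0).\label{2.2}
\end{align}
For $\varepsilon>0$ all coefficients of $S^\varepsilon$ in $z^2$ are
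positive. As $\alpha_\mu-\alpha_1<n+1$ and $V_f(0)>0$, (S) implies (W).

\begin{proof}[Proof of theorem \ref{t1.1} e)]
The spectral numbers of $f(x)+g(y)$ are the sums
$\alpha_i(f)+\alpha_j(g)+1$ \cite{SchS}. So $V_f$ is multiplicative, while
$n+1$ and $\alpha_\mu-\alpha_1$ are additive. The series in (S) and (W) are
therefore multiplicative.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.1} f)]
We use the classical argument of Darboux and Schur
\cite[Part I, No.~178]{PS}. Put $u=z^2$. By \eqref{2.1},
\[
V_fS^\nu=(1-u)^{-\nu}H(u),\qquad
H(u)=V_f\prod_{l\geq2}\Bigl(1-\frac u{l^2}\Bigr)^{-\nu}=\sum_ih_iu^i,
\]
and $H$ is holomorphic for $|u|<4$. The coefficients $b_k$ of
$(1-u)^{-\nu}$ are positive. The ratio $b_{k-1}/b_k=k/(k-1+\nu)$ tends to
$1$ and is at most $2$ for $k\geq2$. Hence
$b_{k-i}/b_k\leq2^i\max(1,1/\nu)$. By dominated convergence, the coefficient
of $u^k$ in $V_fS^\nu$, divided by $b_k$, is
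\[
\sum_{i\leq k}h_i\frac{b_{k-i}}{b_k}\ \longrightarrow\ H(1)
=2^\nu(-1)^{n-1}\sum_je^{2\pi\sqrt{-1}\,\alpha_j}.
\]
The last sum is the trace of the monodromy, which equals $(-1)^{n-1}$
\cite{AC}. So the limit is $2^\nu>0$.
\end{proof}

\section{Quasihomogeneous singularities}\label{c3}

For $0<w<1$ and $T=e^t$ put
\[
P_w=T^{-1/2}\,\frac{T^w-T}{1-T^w}=\frac{\sinh((1-w)t/2)}{\sinh(wt/2)},
\qquad Q_w=P_w\,S^{1-2w}.
\]

\begin{lemma}\label{t3.1}
One has $Q_w=\frac1w-1+O(t^4)$, and $Q_w\succeq0$ if $w\leq\frac12$.
\end{lemma}

\begin{proof}
Since $P_w=(\frac1w-1)S(wt)/S((1-w)t)$, formula \eqref{2.1} gives
\[
Q_w=\Bigl(\frac1w-1\Bigr)\exp\sum_{k\geq1}\frac{\zeta(2k)}k
\bigl[1-2w-(1-w)^{2k}+w^{2k}\bigr]z^{2k}.
\]
The bracket is $1-2w$ times $1-\sum_{i=0}^{2k-1}w^i(1-w)^{2k-1-i}$. By the
binomial theorem this factor is nonnegative, and it vanishes for $k=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.1} a) and b)]
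A quasihomogeneous singularity has weights $w_i\in\,]0,\frac12]$ \cite{SK},
with $V_f=\prod_iP_{w_i}$ and $\alpha_\mu-\alpha_1=\sum_i(1-2w_i)$
\cite{AGV}. Thus $V_fS^{\alpha_\mu-\alpha_1}=\prod_iQ_{w_i}\succeq0$.

For $T_{pqr}$, where $\frac1p+\frac1q+\frac1r<1$, the spectrum consists of
$0$, $1$ and the numbers $j/L$ with $0<j<L$ for $L=p,q,r$ \cite{AGV}. So
$\alpha_\mu-\alpha_1=1$ and $V_f=2\cosh\frac t2+P_{1/p}+P_{1/q}+P_{1/r}$.
The addition formula for $\sinh$ gives $P_{1/L}S=C_L-C_1$. Hence
$V_fS=C_p+C_q+C_r-C_1$. For $k\geq1$ its coefficient of $z^{2k}$ is
$2\zeta(2k)(1-p^{1-2k}-q^{1-2k}-r^{1-2k})>0$.
\end{proof}

\section{Curve singularities}\label{c4}

From now on $n=1$ and $\Sp(T)=\sum_jT^{\alpha_j+1}$. We write $\{x\}$ for
the fractional part of $x$. The node is covered by a), so we exclude it.

Let $v=(a,m)\in\N^2$, where $0\in\N$, and let $L>0$ be rational, with $L=a$
if $m=0$. Let $\ell$ be a linear form with $\ell(v)=\ell(L,0)=1$. Define
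\begin{equation}\label{4.1}
\Phi(v,L)=\sum_{\substack{(i,j)\in\Z^2\\0<j\leq m,\ mi\geq aj}}T^{\ell(i,j)}
\ -\ \frac T{1-T^{1/L}}.
\end{equation}
For $m\geq1$ one has $\ell(i,j)=j/m+(i-aj/m)/L$, and the last term removes
the row $j=m$. Summing the other rows gives
\begin{equation}\label{4.2}
\Phi(v,L)=\sum_{j=1}^{m-1}\frac{T^{j/m+\theta_j/L}}{1-T^{1/L}},
\qquad\theta_j=\Bigl\{\frac{-aj}m\Bigr\}.
\end{equation}
In particular $\Phi(v,L)=0$ for $m=1$.

\begin{proposition}\label{t4.1}
There are rational numbers $w_0,w_1>0$ with $\lambda:=w_0+w_1\leq1$ and a
finite list of triples $(v,L,L')$, called \emph{steps}, with $v=(a,m)$,
$m\geq2$ and $L<L'$, such that
\begin{equation}\label{4.3}
\Sp=\frac{T^{w_0}-T}{1-T^{w_0}}\cdot\frac{T^{w_1}-T}{1-T^{w_1}}
+(1-T)\sum_{\rm steps}\bigl(\Phi(v,L')-\Phi(v,L)\bigr).
\end{equation}
Every step satisfies
\begin{equation}\label{4.4}
m\leq1/\lambda<L,\qquad\text{and}\qquad
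m\mid a\ \text{ or }\ L(1-\lambda m)\geq1.
\end{equation}
If $f$ is irreducible, then $w_0,w_1\leq\frac12$, and $m\mid a$ in every
step.
\end{proposition}

\begin{proof}[Proof of theorem \ref{t1.1} c) and d)]
In $\Phi(v,L')-\Phi(v,L)$ the terms $T^{j/m}$ with $\theta_j=0$ cancel. The
remaining exponents exceed $1/m\geq\lambda$. So the lowest term of
\eqref{4.3} is $T^\lambda$, and $\alpha_\mu-\alpha_1=2-2\lambda$.

Substitute $T=e^t$ in \eqref{4.3} and multiply by $T^{-1}S^{2-2\lambda}$.
By \eqref{4.2} this gives
\begin{align}
V_f\,S^{\alpha_\mu-\alpha_1}&=Q_{w_0}Q_{w_1}+\sum_{\rm steps}R,\label{4.5}\\
R&=S^{1-2\lambda}\sum_{j=1}^{m-1}e^{(\frac jm-\frac12)t}
\Bigl(\frac{te^{\theta_jt/L'}}{e^{t/L'}-1}
-\frac{te^{\theta_jt/L}}{e^{t/L}-1}\Bigr).\label{4.6}
\end{align}
We also have
\begin{equation}\label{4.7}
S^{1-2\lambda}\sum_{j=1}^{m-1}e^{(\frac jm-\frac12)t}
=S^{1-2\lambda}P_{1/m}=Q_{1/m}\,S^{2(\frac1m-\lambda)}.
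\end{equation}

\emph{Steps with $m\mid a$.} All $\theta_j$ vanish, so
\[
R=Q_{1/m}\cdot S^{2(\frac1m-\lambda)}\cdot(C_{L'}-C_L).
\]
The three factors are $\succeq0$ by lemma \ref{t3.1}, \eqref{2.1} and
\eqref{2.2}. If $f$ is irreducible, all steps are of this kind and
$Q_{w_0}Q_{w_1}\succeq0$. This proves c).

\emph{Steps with $m\nmid a$.} The parenthesis in \eqref{4.6} equals
\[
(L'-L)\Bigl(1-\frac{B_2(\theta_j)}{2LL'}\,t^2+O(t^3)\Bigr),\qquad
B_2(x)=x^2-x+\frac16.
\]
By \eqref{4.7}, lemma \ref{t3.1} and $S=1-t^2/24+O(t^4)$, the coefficient of
$t^2$ in $R$ is
\begin{equation}\label{4.8}
-\frac{L'-L}{12}\sum_{j=1}^{m-1}
\Bigl(\frac1m-\lambda+\frac{6B_2(\theta_j)}{LL'}\Bigr).
\end{equation}
This is negative, because $6B_2\geq-\frac12$ and, by \eqref{4.4},
$\frac1m-\lambda\geq\frac1{mL}>\frac1{LL'}$.

So no step contributes positively to the coefficient of $t^2$ in
\eqref{4.5}, and $Q_{w_0}Q_{w_1}$ contributes $0$. This proves d).
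\end{proof}

\section{Newton polygons}\label{c5}

We prove proposition \ref{t4.1} in four parts. Part (A) recalls the spectrum
on a resolution and part (B) chooses the resolution. Part (C) gives
\eqref{4.3}, and part (D) gives the remaining assertions.

\medskip\noindent{\bf (A)}
Take an embedded resolution of $f$. Let $E$ be an exceptional curve with
multiplicity $N$ in the total transform. Let $\delta$ be the number of other
components of the total transform which meet $E$, and let $N'$ run through
their multiplicities. Call $E$ \emph{$c$-integral} if $cN\in\Z$. The formula
of Steenbrink \cite{St}\cite{SSS} says that for $0<c<1$ the coefficient of
$T^c$ in $\Sp$ is
\begin{equation}\label{5.1}
\sum_{E\ c\text{-integral}}\Bigl(-1+\sum_{N'}\{cN'\}\Bigr)+e(c),
\end{equation}
where $e(c)$ counts the points at which two $c$-integral exceptional curves
meet. The coefficient of $T$ is the number of branches minus $1$.

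Choose an exceptional curve as the root of the dual tree. Put
$\epsilon_E(c)=1$ if $E$ has a $c$-integral parent, and $\epsilon_E(c)=0$
otherwise. Define
\[
Z_E=\sum_{\substack{0<c<1\\cN\in\Z}}
\Bigl(-1+\sum_{N'}\{cN'\}+\epsilon_E(c)\Bigr)T^c
+(\delta-2)\sum_{\substack{c\geq1\\cN\in\Z}}T^c.
\]
Then
\begin{equation}\label{5.2}
\frac{\Sp-T}{1-T}=\sum_EZ_E.
\end{equation}
Indeed, at $T^c$ with $c<1$ this is \eqref{5.1}. For $c>1$, $c\notin\Z$, the
symmetry of the spectrum shows that the left coefficient is the sum of
\eqref{5.1} at $\{c\}$ and at $1-\{c\}$. Since $\{x\}+\{-x\}$ is $1$ off
$\Z$ and $0$ on $\Z$, this is the sum of $\delta-2$ over the $c$-integral
curves. For $c\in\Z$ both coefficients are the number of branches minus $2$,
as the dual graph is a tree.

\medskip\noindent{\bf (B)}
We resolve $f$ by toric modifications; see \cite{GGP} for an account. Let
$g\in\C\{x,y\}$ be a local equation of the total transform, at first $g=f$.
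Choose linear forms $u_r(i,j)=p_ri+q_rj$ with $p_r,q_r\in\N$ such that
\[
u_0=i,\qquad u_{s+1}=j,\qquad p_rq_{r+1}-q_rp_{r+1}=1\quad(0\leq r\leq s),
\]
and such that the normals of all edges of the Newton polygon of $g$ occur.
Let $N_r$ be the minimum of $u_r$ on the support of $g$. Let $v_r=(a_r,m_r)$
be the vertex at which both $u_r$ and $u_{r+1}$ are minimal. For $r\leq s$
put $L_r=N_r/p_r$, so that the line $u_r=N_r$ passes through $(L_r,0)$. For
$1\leq r\leq s$, the $u_r$-initial form of $g$ is a monomial times
\[
\prod_\gamma(y^{p_r}-\gamma x^{q_r})^{k_\gamma},\qquad\text{where}\quad
p_r\sum_\gamma k_\gamma=m_{r-1}-m_r.
\]
The $\gamma\in\C^*$ are distinct, and the product may be empty.

The modification yields a chain of curves $E_0,\dots,E_{s+1}$ with
multiplicities $N_r$. The two ends are the strict transforms of $x=0$ and
$y=0$, and the other curves are exceptional. The rest of the total transform
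meets $E_r$ in one point for each $\gamma$, with intersection number
$k_\gamma$. If $k_\gamma\geq2$, we take coordinates at this point with
$E_r=\{x=0\}$ and repeat the construction. The new polygon starts with
$v_0=(N_r,k_\gamma)$, and the new $L_0$ is $N_r$. Each modification blows up
a point at which the total transform is not a normal crossing divisor, so
the process ends with an embedded resolution.

In this resolution, the neighbour of $E_r$ in the direction $\gamma$ has
multiplicity congruent to $k_\gamma$ modulo $N_r$. It is the strict
transform if $k_\gamma=1$. Otherwise it is the first exceptional curve of
the next modification, which has $q_1=1$ and hence multiplicity
$p_1N_r+k_\gamma$. Note also that $m_s\leq1$ in every modification, since
$f$ is reduced.

For the first modification we use Varchenko's adapted coordinates \cite{Va}.

\begin{lemma}\label{t5.1}
In suitable coordinates, the Newton polygon of $f$ has a compact edge, on a
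line $pi+qj=N$ with $p,q$ coprime, which meets the diagonal and whose
exponents $k_\gamma$ are all at most $N/(p+q)$.
\end{lemma}

\begin{proof}
Since $f$ is reduced, singular and not a node, in any coordinates some
compact edge meets the diagonal, and $N\geq p+q$ for this edge. Suppose that
it has an exponent $k=k_\gamma>N/(p+q)$. Then $k\geq2$. From $N\geq pqk$ we
get $pq<p+q$, so we may assume $p=1$. As $N\geq2q$, we have
$f\in(x^q,y)^2$, and therefore $q\leq\mu$.

Take $y-\gamma x^q$ as the new coordinate $y$. The face with normal $(1,q)$
now ends at $(N-qk,k)$, strictly above the diagonal. So an edge which meets
the diagonal has a normal $(p',q')$ with $q'/p'>q$. If it violates the
condition again, then $p'=1$ and $q<q'\leq\mu$. This can happen only
finitely often.
\end{proof}

Let $E_\rho$ be the curve of the first modification which belongs to this
edge. We take it as the root, and put $w_0=p/N$ and $w_1=q/N$. Then
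$\lambda=(p+q)/N\leq1$.

\medskip\noindent{\bf (C)}
For $1\leq r\leq s$ in any of the modifications, let $Z_r$ be the series
$Z_{E_r}$ computed as though $E_{r-1}$ were the parent and both $E_{r\pm1}$
were neighbours, even if their multiplicity is $0$.

\begin{lemma}\label{t5.2}
$\displaystyle Z_r=\Phi(v_{r-1},L_r)-\Phi(v_r,L_r)
-\sum_\gamma\Phi((N_r,k_\gamma),N_r).$
\end{lemma}

\begin{proof}
Put $c'=\min(c,1)$ and $K=\sum_\gamma k_\gamma$. By \eqref{4.1}, the
coefficient of $T^c$ in $\Phi(v_{r-1},L_r)-\Phi(v_r,L_r)$ is the number of
lattice points $(i,j)$ on the line $u_r=cN_r$ with
$c'm_r<j\leq c'm_{r-1}$. Only exponents $c$ with $cN_r\in\Z$ occur in the
lemma, so fix such a $c$.

If $c\geq1$, there are $K$ of these points, and the term for $\gamma$ has
the coefficient $k_\gamma-1$. The difference is the number of $\gamma$'s,
which is $\delta-2$.

Let $c<1$. The form $u_{r+1}$ maps the lattice points of the line
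bijectively to $\Z$. Its values at $cv_r$ and $cv_{r-1}$ are $A=cN_{r+1}$
and $B=A+cK$. Moreover $B\equiv-cN_{r-1}$ modulo $\Z$, since
$u_{r-1}+u_{r+1}\in\Z u_r$. The right side of the lemma therefore has the
coefficient
\[
\lfloor B\rfloor-\lfloor A\rfloor-\sum_\gamma\lfloor ck_\gamma\rfloor
=\{cN_{r+1}\}-\{-cN_{r-1}\}+\sum_\gamma\{ck_\gamma\}.
\]
Here $-\{-cN_{r-1}\}=-1+\{cN_{r-1}\}+\epsilon_{E_r}(c)$. By the congruences
in (B), this is the coefficient in $Z_r$.
\end{proof}

We apply the lemma to every exceptional curve. The curves of the first
modification before $E_\rho$, including the end $E_0$, are treated with $x$
and $y$ interchanged, so that each chain runs away from the root. Two
corrections are needed to pass from the $Z_r$ to the $Z_E$.

First, at the end of each chain we must add $\Phi(v_s,L_s)$. If $m_s=1$,
this is $0$. If $m_s=0$, then $E_{s+1}$ is not part of the total transform.
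Omitting it lowers $\delta$ by $1$, which adds $-T/(1-T^{1/N_s})$. This
equals $\Phi(v_s,L_s)$, because $p_s=1$.

Second, the root has no parent. With $(a,m)=v_{\rho-1}$, we must subtract
the sum $D$ of the $T^c$ with $0<c<1$ and $cN_\rho,cN_{\rho-1}\in\Z$. The
last condition means $(ca,cm)\in\Z^2$.

Now \eqref{5.2} telescopes. Each negative term in lemma \ref{t5.2} is zero,
or cancels against an end correction, or is the term
$\Phi(v_{r-1},L_{r-1})$ for a unique child $E_r$. Thus every exceptional
curve $E_r$ other than the root contributes
\[
\Phi(v_{r-1},L_r)-\Phi(v_{r-1},L_{r-1}).
\]
This vanishes if $m_{r-1}\leq1$. Otherwise $L_{r-1}<L_r$, and we list
$(v_{r-1},L_{r-1},L_r)$ as a step. What is left is
\[
\Phi((a,m),1/w_0)+\Phi((m,a),1/w_1)-D.
\]
The middle term comes from the interchanged chain, for which the root
supplies no negative term.

If $a>0$, the two series $\Phi$ sum $T^{w_0i+w_1j}$ over the regions
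$\{0<j<m,\ mi\geq aj\}$ and $\{0<i<a,\ mi\leq aj\}$. These cover
$\Z_{>0}^2\setminus((a,m)+\N^2)$, and their overlap contributes $D$. So the
leftover is
\[
\sum_{i,j>0}T^{w_0i+w_1j}-\sum_{i\geq a,\ j\geq m}T^{w_0i+w_1j}
=\frac{T^\lambda-T}{(1-T^{w_0})(1-T^{w_1})}.
\]
The same holds for $a=0$, where the first and third terms give the points
with $i>0$, $0<j<m$, and the middle term subtracts the points $(0,j)$ with
$j\geq m$. Multiplying by $1-T$ and adding $T$ gives the product in
\eqref{4.3}. This proves \eqref{4.3}.

\medskip\noindent{\bf (D)}
We check \eqref{4.4} for the pairs $(v,L)$ with $m\geq1$, moving away from
the root. The pairs which leave the root are $(v_\rho,N/p)$, its counterpart
on the interchanged side, and the pairs $((N,k_\gamma),N)$. All have
$\lambda L>1$. For them $L(1-\lambda m)$ equals $a-m$ in the first two cases
and $N-(p+q)k_\gamma$ in the third. By lemma \ref{t5.1} this is a
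nonnegative integer, and it is congruent to $a$ modulo $m$. So \eqref{4.4}
holds for these pairs.

At a later curve $E_r$, the pair $(v_{r-1},L_{r-1})$ is succeeded by
$(v_r,L_r)$ and by the pairs $((N_r,k_\gamma),N_r)$. In each case $L$ does
not decrease and $m$ does not increase. If $m$ drops, the new pair has
$1-\lambda m\geq\lambda$, so $L(1-\lambda m)\geq\lambda L>1$. If $m$ does
not drop, then $v$ is unchanged, or else $k_\gamma=m$, $p_r=1$ and
$N_r=a+q_rm$. Either way $a$ is unchanged modulo $m$. Hence \eqref{4.4}
persists.

Finally let $f$ be irreducible. Then every polygon has a single edge, with a
single exponent $k=k_\gamma$, and ends on the horizontal axis. The first
polygon joins $(0,pk)$ to $(qk,0)$. So $k$ divides $N=pqk$, and
$w_0=1/(qk)$ and $w_1=1/(pk)$ are at most $\frac12$ because $f$ is singular.
A later polygon which starts at $(a,m)$ with $m\mid a$ has $m=p_rk$ at its
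edge. So $k$ divides $N_r=p_ra+q_rm$. By induction $m\mid a$ in every step.
Proposition \ref{t4.1} is proved, and with it theorem \ref{t1.1}.
\hfill$\qed$

\begin{examples}\label{t5.3}
a) The branch $(y^2-x^3)^2-x^5y$ has $(w_0,w_1)=(\frac16,\frac14)$ and the
single step $((12,2),12,13)$. Formula \eqref{4.3} gives $\mu=16$. The
exponents below $1$ are $\frac5{12}$, $\frac{11}{12}$ and
$\frac{15}{26},\frac{17}{26},\dots,\frac{25}{26}$.

b) The curve $y^5+x^3y^2+x^7$ has $w_0=w_1=\frac15$ and the single step
$((3,2),5,7)$, for which $m\nmid a$. Here $\mu=18$, and the two sides of
\eqref{1.3} are $\frac{62}{35}$ and $\frac{63}{35}$. Their difference
$\Gamma_2=-\frac1{35}$ is twice the number \eqref{4.8}, as it should be.
\end{examples}

\begin{thebibliography}{BKL2}

\bibitem[AC]{AC} N. A'Campo: Le nombre de Lefschetz d'une monodromie.
Indag. Math. 35 (1973), 113--118.

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko:
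Singularities of differentiable maps, volume II. Birkh\"auser, 1988.

\bibitem[BKL1]{BKL1} E. Becerra, L. Katzarkov, E. Lupercio: A counterexample
to Hertling's variance conjecture. arXiv:2612.09166.

\bibitem[BKL2]{BKL2} E. Becerra, L. Katzarkov, E. Lupercio: The geometry of
spectral variance. arXiv:2612.15244.

\bibitem[Br1]{Br1} T. Br\'elivet: Variance of the spectral numbers and
Newton polygons. Bull. Sci. Math. 126 (2002), 333--342.

\bibitem[Br2]{Br2} T. Br\'elivet: The Hertling conjecture in dimension 2.
arXiv:math/0405489.

\bibitem[BH]{BH} T. Br\'elivet, C. Hertling: Bernoulli moments of spectral
numbers and Hodge numbers. arXiv:math/0405501; J. Singul. 20 (2020). We
refer to the 2004 version.

\bibitem[GGP]{GGP} E. R. Garc\'ia Barroso, P. D. Gonz\'alez P\'erez,
P. Popescu-Pampu: The combinatorics of plane curve singularities. How Newton
polygons blossom into lotuses. arXiv:1909.06974.

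\bibitem[He]{He} C. Hertling: Frobenius manifolds and variance of the
spectral numbers. In: New developments in singularity theory, Kluwer, 2001,
235--255.

\bibitem[JKSY]{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon: Some remarks
on Hertling's conjecture on variance. arXiv:2612.34914.

\bibitem[No]{No} N. E. N\"orlund: Sur les valeurs asymptotiques des nombres
et des polyn\^omes de Bernoulli. Rend. Circ. Mat. Palermo 10 (1961), 27--44.

\bibitem[PS]{PS} G. P\'olya, G. Szeg\H o: Problems and theorems in analysis
I. Springer, 1972.

\bibitem[SK]{SK} K. Saito: Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen. Invent. Math. 14 (1971), 123--142.

\bibitem[SM1]{SM1} M. Saito: On Steenbrink's conjecture. Math. Ann. 289
(1991), 703--716.

\bibitem[SM2]{SM2} M. Saito: Exponents of an irreducible plane curve
singularity. arXiv:math/0009133.

\bibitem[SchS]{SchS} J. Scherk, J. H. M. Steenbrink: On the mixed Hodge
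structure on the cohomology of the Milnor fibre. Math. Ann. 271 (1985),
641--665.

\bibitem[SSS]{SSS} R. Schrauwen, J. H. M. Steenbrink, J. Stevens: Spectral
pairs and the topology of curve singularities. Proc. Sympos. Pure Math. 53
(1991), 305--328.

\bibitem[St]{St} J. H. M. Steenbrink: Mixed Hodge structure on the vanishing
cohomology. In: Real and complex singularities, Sijthoff and Noordhoff,
1977, 525--563.

\bibitem[Va]{Va} A. N. Varchenko: Newton polyhedra and estimation of
oscillating integrals. Funct. Anal. Appl. 10 (1976), 175--196.

\end{thebibliography}

\end{document}
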